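\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\def\RR{{\mathbb{R}}}
\def\CC{{\mathbb{C}}}
\def\NN{{\mathbb{N}}}
\def\ZZ{{\mathbb{Z}}}
\def\cC{{\mathcal{C}}}
\def\cO{{\mathcal{O}}}
\def\cT{{\mathcal{T}}}
\def\scrS{{\mathscr{S}}}
\def\I{{\mathbf{1}}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{corintro}[theointro]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{dfn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

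\title{Quadratic splines and isotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth isotropic immersion into $\RR^{2n}$, of a manifold of any dimension and any topology, can be approximated in the $\cC^1$-sense by piecewise linear isotropic immersions. Embeddings are approximated by embeddings. In particular, every smooth Lagrangian submanifold of $\RR^{2n}$ is a $\cC^1$-limit of polyhedral ones. Such a result was previously available for $2$-dimensional tori. As a consequence, symplectomorphisms between open subsets of $\RR^{2n}$, or of a flat symplectic torus, are $\cC^1$-limits of piecewise linear symplectic homeomorphisms.

The proofs use generating functions which are $\cC^1$ and piecewise quadratic. We establish an extension theorem and a cut-off theorem for this class of functions.
\end{abstract}

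\maketitle

\section{Introduction}

\subsection{Motivations and background}
A map to the Euclidean space $\RR^{2n}$, with its symplectic form $\omega=\sum dx_j\wedge dy_j$, is \emph{isotropic} if it pulls $\omega$ back to zero. An isotropic submanifold has dimension at most $n$, and is called \emph{Lagrangian} when its dimension is $n$. These notions make sense for piecewise linear maps and for polyhedra, one simplex at a time. However, the linear interpolation of a smooth isotropic map on a fine triangulation is usually not isotropic, and it is not obvious that a nearby isotropic polyhedron exists.

The first general result is due to Jauberteau, Rollin and Tapie~\cite{JRT}. They showed that a smooth isotropic immersion of the $2$-torus in $\RR^{2n}$ is a $\cC^0$-limit of piecewise linear isotropic maps, which can be taken to be immersions if $n\geq 3$. Rollin~\cite{Rol} then obtained $\cC^1$-convergence for all $n\geq 2$, and with it immersed and embedded approximations. A simpler proof of Rollin's theorem was given by Etourneau~\cite{Eto} (see the account in~\cite{JR}). To our knowledge this is the strongest approximation theorem in the literature. It concerns the $2$-torus, and the construction of~\cite{JRT,Rol} starts from a periodic square grid.

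Several neighboring problems have been studied. Gratza~\cite{Gra} approximated compactly supported Hamiltonian diffeomorphisms of $\RR^{2n}$ by piecewise linear symplectic homeomorphisms, in the $\cC^0$-sense (we rely on the account in~\cite{BD}). Bertelson and Distexhe~\cite{BD} triangulated volume forms and approximated symplectic forms by piecewise constant ones. Jauberteau and Rollin~\cite{JR} constructed a flow which retracts the polyhedral maps of a triangulated surface onto the isotropic ones; its limits need not be immersions. The opposite problem, that of smoothing a polyhedral Lagrangian surface, is considered in~\cite{FP}.

In this paper we remove all restrictions on the dimension and on the topology in the approximation theorem.

\subsection{Statement of results}
Manifolds are smooth, second countable and without boundary. They need not be compact or orientable. A \emph{smooth triangulation} of a manifold $L$ is a homeomorphism from a locally finite simplicial complex onto $L$, which is a smooth embedding on each simplex. Every manifold has one~\cite{Whd}. A piecewise linear map is an \emph{immersion} if it is locally injective, and an \emph{embedding} if it is a homeomorphism onto its image.

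We allow the target to be a \emph{flat quotient} $M=\RR^{2n}/\Gamma$, where $\Gamma$ is a discrete group of translations. The main case is $\Gamma=0$. A map from a simplex to $M$ is called affine if its lifts to $\RR^{2n}$ are affine.

\subsubsection{Piecewise linear isotropic immersions}
Our main result is the following.

\begin{theointro}\label{theo:main}
Let $L$ be a manifold of any dimension, endowed with a Riemannian metric and a smooth triangulation $\cT$. Let $\ell:L\to M=\RR^{2n}/\Gamma$ be a smooth isotropic immersion and $\epsilon:L\to(0,+\infty)$ a continuous function.

Then there exist a subdivision $\cT'$ of $\cT$ and a continuous map $w:L\to\RR^{2n}$ such that, on every simplex of $\cT'$, the map $f=\ell+w$ is affine and isotropic and
$$
|w|+|dw|\leq\epsilon .
$$
Furthermore, the following properties can be required.
\begin{enumerate}
\item The map $f$ is an immersion. It is an embedding if $\ell$ is an embedding.
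\item If $\Gamma=0$, then $f^*\lambda-\ell^*\lambda$ is exact, where $\lambda$ is the Liouville form.
\item If $\ell$ is already piecewise linear near a given closed set $A\subset L$, then $f=\ell$ near $A$.
\end{enumerate}
\end{theointro}

When $L$ is the $2$-torus, this contains the main theorems of~\cite{JRT} and~\cite{Rol}. In dimension $2$ it also covers every other surface. For instance, the nonorientable closed surfaces whose Euler characteristic is a negative multiple of $4$ have smooth Lagrangian embeddings in $\RR^4$ by Givental~\cite{Giv}, hence they have polyhedral ones. In higher dimension, every closed Lagrangian submanifold of $\RR^{2n}$ is a $\cC^1$-limit of embedded Lagrangian polyhedra with the same Liouville class.

Together with the Gromov--Lees theorem, Theorem~\ref{theo:main} gives the following corollary. The case of the $2$-torus is in~\cite{Rol}.

\begin{corintro}\label{cor:hprin}
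Let $L$ be a closed manifold such that $TL\otimes\CC$ is isomorphic to a subbundle of the trivial bundle $L\times\CC^n$. Then every continuous map $L\to\RR^{2n}$ is a uniform limit of piecewise linear isotropic immersions.
\end{corintro}

The hypothesis holds for closed orientable surfaces with $n=2$, for closed orientable $3$-manifolds with $n=3$, and for the sphere $S^n$.

\subsubsection{Piecewise linear symplectic maps}
A piecewise linear map between open subsets of flat quotients is \emph{symplectic} if each of its affine pieces pulls back the symplectic form of the target to that of the source. Applying Theorem~\ref{theo:main} to graphs, we obtain the next result.

\begin{corintro}\label{cor:symp}
Let $M,M'$ be flat quotients, $U\subset M$ an open set and $\varphi:U\to M'$ a smooth symplectic map. For every continuous function $\epsilon:U\to(0,+\infty)$, there exists a piecewise linear symplectic map $\psi=\varphi+w$ with $|w|+|dw|\leq\epsilon$.

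If $\varphi$ is a diffeomorphism onto an open set $U'\subset M'$, then $\psi$ can be chosen to be a homeomorphism onto $U'$. If $\varphi$ is locally affine near a closed subset of $U$, we may also require that $\psi=\varphi$ near this subset.
\end{corintro}

Thus a compactly supported symplectomorphism of $\RR^{2n}$ is a $\cC^1$-limit of compactly supported piecewise linear symplectic homeomorphisms. This strengthens the $\cC^0$ statement of Gratza recalled above. The corollary also applies to every symplectomorphism of a flat torus $\RR^{2n}/\ZZ^{2n}$.

\subsubsection{Quadratic splines}
A \emph{quadratic spline} on a Euclidean affine space $E$ is a $\cC^1$ function whose gradient is piecewise linear. These functions form a vector space $\scrS(E)$. The graph of the gradient of $F\in\scrS(\RR^n)$ is a Lagrangian polyhedron. Generating functions are usually glued with cut-off functions, but $\scrS(\RR^n)$ is not stable under multiplication. The next two theorems provide a substitute.

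A \emph{piecewise linear jet} on a compact polyhedron $X\subset\RR^n$ is a pair $(S,\eta)$, where $\eta:X\to\RR^n$ is piecewise linear and $S:X\to\RR$ satisfies
\begin{equation}\label{eq:jet}
S(z_1)-S(z_0)=\int_{[z_0,z_1]}\eta\cdot dz
\end{equation}
for every segment $[z_0,z_1]\subset X$.

\begin{theointro}\label{theo:ext}
For every piecewise linear jet $(S,\eta)$ on a compact polyhedron $X\subset\RR^n$, there exists a compactly supported $F\in\scrS(\RR^n)$ such that $F=S$ and $\nabla F=\eta$ on $X$.
\end{theointro}

\begin{theointro}\label{theo:cut}
Let $g\in\scrS(\RR^n)$ be compactly supported, and let $\phi$ be a smooth function on $\RR^n$. For every ball $B\subset \RR^n$ and all $\delta,\rho>0$, there exists $g'\in\scrS(\RR^n)$ such that
\begin{enumerate}
\item $\|g'-\phi g\|_{W^{2,\infty}(B)}\leq\delta$;
\item $g'(z)=\phi(z)g(z)$ at every point $z$ such that $\phi$ is constant on the ball $B(z,\rho)$.
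\end{enumerate}
\end{theointro}

\subsection{Open questions}
The following problems are not settled by our method.
\begin{enumerate}
\item For the $2$-torus, the $\cC^0$ error in~\cite{JRT} is $\cO(N^{-1})$ with $\cO(N^2)$ triangles. We obtain no bound on the number of simplices of $\cT'$. How many are needed in general?
\item Does Theorem~\ref{theo:main} hold for compact families of immersions, with a single subdivision? This is related to a conjecture of~\cite{JR} on the homotopy type of the space of polyhedral isotropic immersions.
\item Does every symplectic manifold have a smooth triangulation for which the symplectic form is piecewise constant~\cite{BD}? Corollary~\ref{cor:symp} approximates each transition map of a Darboux atlas, but it does not produce such a triangulation.
\end{enumerate}

\subsection{Comments on the proofs}
A count of parameters suggests that moving the vertices of a fixed grid is not the right approach in high dimension. The standard triangulation of a cubical grid with $N$ vertices on the $n$-torus has $(2^n-1)N$ edges. The symplectic areas of its triangles form a coboundary, so isotropy amounts to about $(2^n-2)N$ equations in $2nN$ unknowns. For $n\geq4$ the equations outnumber the unknowns.

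Instead we build $f$ one chart at a time, as in Whitehead's construction of triangulations~\cite{Whd}, and the subdivision is an output of the construction. In a new chart, the part of $f$ already built defines a piecewise linear jet. Theorem~\ref{theo:ext} extends this jet to a generating spline $F$, and Theorem~\ref{theo:cut} interpolates between $F$ and a generating function of $\ell$. We have no estimate on $F$. None is needed, because in the transition region we evaluate $F$ and $\nabla F$ only on the polyhedron where they were prescribed.

Theorem~\ref{theo:ext} is a spline analogue of Whitney's extension theorem~\cite{Whi}. Piecewise quadratic $\cC^1$ interpolation of jets at finitely many points is classical, see Wells~\cite{Wel}, Powell--Sabin~\cite{PS} and Sorokina--Worsey~\cite{SW}. The proof of Theorem~\ref{theo:cut} uses three known devices: the cone splines of Dahmen~\cite{Dah}, quasi-interpolation by box splines~\cite{BHR}, and the decomposition of a simplex into cones due to Lawrence and Varchenko~\cite{Law,Var}. We prove the properties of these objects that we use. We have not found Theorems~\ref{theo:ext} and~\ref{theo:cut} in the literature.

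\subsection{Organization of the paper}
Theorem~\ref{theo:ext} is proved in \S\ref{sec:ext} and Theorem~\ref{theo:cut} in \S\ref{sec:cut}. These two sections are independent and involve no symplectic geometry. The gluing construction is the subject of \S\ref{sec:glue}. The proofs of Theorem~\ref{theo:main} and of its corollaries are completed in \S\ref{sec:global}.

\section{Extension of piecewise linear jets}\label{sec:ext}

\subsection{Conventions}
We abbreviate piecewise linear to PL. A PL map is continuous, and every point of its domain has a compact polyhedral neighborhood with a finite triangulation on whose simplices the map is affine. We use the elementary facts of PL topology freely~\cite{Hud}: common subdivisions exist, sums and compositions of PL maps are PL, an injective PL map on a compact polyhedron has a PL inverse, and a PL map on a locally finite complex is affine on the simplices of some subdivision.

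A continuous compactly supported function on $\RR^m$ is PL if, and only if, it is affine on each chamber of some finite family of hyperplanes. We call these hyperplanes \emph{walls} for the function. Walls for a spline are walls for its gradient.

The PL jets on $X$ form a vector space, which contains the restriction of $(F,\nabla F)$ for every $F\in\scrS(\RR^n)$. Condition~\eqref{eq:jet} is equivalent to the equation $dS=\eta\cdot dz$ on each closed simplex of a triangulation of $X$.

\subsection{Extension from a hyperplane}
For $F\in\scrS(\RR^m)$, put
$$
DF(x)=2F(x)-x\cdot\nabla F(x).
$$
The operator $D$ kills homogeneous quadratic polynomials. Hence $DF$ is PL, with the same walls as $F$.

\begin{lemma}\label{lemma:euler}
Let $g$ be a compactly supported PL function on $\RR^m$, with a finite family of walls that do not contain the origin. Then
$$
F(x)=\int_0^1 r\,g(x/r)\,dr
$$
is a quadratic spline with $DF=g$. It is supported in the convex hull of $\{0\}\cup\supp g$.
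\end{lemma}
\begin{proof}
The claim on the support is clear. Write the walls as $\{u_i=1\}$, where the $u_i$ are distinct linear forms. For every $x$, the point $x/r$ lies on a wall for only finitely many values of $r$. The functions $x\mapsto r\,g(x/r)$ are uniformly Lipschitz. By dominated convergence, $F$ is differentiable everywhere, and
$$
\nabla F(x)=\int_0^1(\nabla g)(x/r)\,dr
$$
is continuous.

The chamber containing $x/r$ is determined by the signs of the numbers $u_i(x)-r$. Let $x$ vary in a chamber of the family of hyperplanes $\{u_i=0\}$, $\{u_i=1\}$, $\{u_i=u_j\}$. The order of the numbers $0$, $1$, $u_i(x)$ is then fixed. They cut $[0,1]$ into intervals whose lengths are affine in $x$, and on each interval $(\nabla g)(x/r)$ is a constant independent of $x$. So $\nabla F$ is PL. Finally,
$$
DF(x)=\int_0^1\frac{d}{dr}\Big(r^2g(x/r)\Big)dr=g(x). \qedhere
$$
\end{proof}

We use coordinates $(x,t)$ on $\RR^m\times\RR$. Given a compactly supported function $g$ on $\RR^m$, a number $\tau>0$ and $d\in\{1,2\}$, we define a function on the half-space $t\geq0$ by
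$$
K^d_\tau g(x,t)=s^d\,g(x/s),\quad\text{where } s=1-t/\tau,
$$
for $0\leq t<\tau$, and by $K^d_\tau g(x,t)=0$ for $t\geq\tau$. It is supported in the cone with base $\supp g\times\{0\}$ and apex $(0,\tau)$. If $g$ is PL, so is $K^1_\tau g$. If $g$ is a quadratic spline, then
\begin{equation}\label{eq:cone}
\nabla_xK^2_\tau g=K^1_\tau(\nabla g),\qquad \del_tK^2_\tau g=-\tau^{-1}K^1_\tau(Dg).
\end{equation}
Both expressions are PL and tend uniformly to $0$ as $t\to\tau$. Therefore $K^2_\tau g$ is $\cC^1$ on the closed half-space, with PL gradient.

\begin{lemma}\label{lemma:hyper}
Let $C\subset\RR^m\times\RR$ be a compact convex set whose interior meets $H=\{t=0\}$. Let $g_0\in\scrS(H)$ and let $g_1$ be a PL function on $H$, both supported in $C\cap H$. Then there exists $G\in\scrS(\RR^{m+1})$, supported in $C$, such that $G=g_0$ and $\del_tG=g_1$ on $H$.
\end{lemma}
\begin{proof}
We move the origin to a point of $H\cap\inter C$ which lies on no wall of $g_0$ or $g_1$, and choose $\tau>0$ with $(0,\pm\tau)\in C$. Lemma~\ref{lemma:euler} provides $F\in\scrS(H)$, supported in $C\cap H$, with $DF=\tau g_1+Dg_0$. For $t\geq0$, put
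$$
G=K^2_\tau(g_0+F)-K^2_{\tau/2}F .
$$
This function is supported in $C$. On $H$ we have $G=g_0$ and, by~\eqref{eq:cone},
$$
\del_tG=-\tau^{-1}(Dg_0+DF)+2\tau^{-1}DF=g_1 .
$$
The same construction, with $t$ and $g_1$ replaced by $-t$ and $-g_1$, defines $G$ for $t\leq0$. The two halves have the same value and the same gradient along $H$, so that $G$ is a quadratic spline.
\end{proof}

\subsection{Extension from an affine subspace}
\begin{lemma}\label{lemma:flat}
Let $C\subset\RR^n$ be a compact convex set, and let $E$ be an affine subspace that meets the interior of $C$. Let $g\in\scrS(E)$ and let $\nu:E\to E^\perp$ be a PL map, both supported in $C\cap E$. Then there exists $G\in\scrS(\RR^n)$, supported in $C$, such that $G=g$ and $\nabla G=\nabla g+\nu$ on $E$.
\end{lemma}
\begin{proof}
We argue by induction on the codimension of $E$, the case of codimension $0$ being trivial. Choose a unit vector $e\in E^\perp$ and put $E'=E+\RR e$. Lemma~\ref{lemma:hyper}, applied in $E'$, gives $g'\in\scrS(E')$, supported in $C\cap E'$, with $g'=g$ and $\del_eg'=\nu\cdot e$ on $E$.

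Take the origin in $E\cap\inter C$ and $\tau$ small. Applying $K^1_\tau$ on both sides of $E$, we extend $\nu-(\nu\cdot e)e$ to a PL map $\nu':E'\to E'^\perp$ supported in $C\cap E'$. The induction hypothesis for $(E',g',\nu')$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:ext}}
We triangulate $X$ and list the simplices $\sigma_1,\dots,\sigma_N$ by nondecreasing dimension. Put $X_i=\sigma_1\cup\dots\cup\sigma_i$ and $X_0=\emptyset$. Assume that some compactly supported spline induces the jet $(S,\eta)$ on $X_{i-1}$. After subtracting it, we may assume that the jet vanishes on $X_{i-1}$, which contains the boundary of $\sigma=\sigma_i$. It is enough to find a compactly supported spline which induces $(S,\eta)$ on $\sigma$ and the zero jet on $X_{i-1}$.

Let $E$ be the affine span of $\sigma$. We extend $S|_\sigma$ and $\eta|_\sigma$ by zero to $E$. The extension of $\eta$ is PL, and~\eqref{eq:jet} holds for all segments of $E$. Hence the extension of $S$ belongs to $\scrS(E)$, and its gradient is the component of $\eta$ tangent to $E$.

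For $j<i$, the simplex $\sigma_j$ is disjoint from the relative interior of $\sigma$. By the separation theorem for polyhedral convex sets~\cite[Theorem 20.2]{Roc}, there is an affine function $u_j$ on $\RR^n$ which is nonpositive on $\sigma_j$, nonnegative on $\sigma$, and not identically zero on $\sigma$. In particular $u_j$ is positive at the barycenter of $\sigma$. Let $C$ be the intersection of the half-spaces $\{u_j\geq0\}$ with a closed ball containing $\sigma$ in its interior. Then $\sigma\subset C$, and $\inter C$ contains the barycenter of $\sigma$ and is disjoint from $X_{i-1}$.

By Lemma~\ref{lemma:flat}, there is a spline supported in $C$ which induces $(S,\eta)$ on $\sigma$. Since it is $\cC^1$, it vanishes together with its gradient outside $\inter C$, hence on $X_{i-1}$. This completes the induction. \qed

\section{Cutting off quadratic splines}\label{sec:cut}

\subsection{Cone splines}
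For $v\in\RR^n\setminus\{0\}$, let $H_v$ be the measure $u\mapsto\int_0^\infty u(tv)\,dt$. Its derivative $\del_vH_v$ is the Dirac mass at the origin. Convolution products of measures $H_v$ and of compactly supported distributions are well defined, associative and commutative, as long as a single linear form is positive on all the vectors $v$ involved.

\begin{dfn}
A family $v_1,\dots,v_{n+2}\in\RR^n$ is admissible if any $n$ of its members are linearly independent and some linear form $\xi$ is positive on all of them. The associated cone spline is $T=H_{v_1}*\dots*H_{v_{n+2}}$.
\end{dfn}

Let $V:\RR^{n+2}\to\RR^n$ be the map $Vy=\sum y_iv_i$. It is proper on the orthant $\RR_+^{n+2}$, and $T$ is the push-forward $V_*\I_{\RR_+^{n+2}}$ of the Lebesgue measure of the orthant. We write $\del_i$ for $\del_{v_i}$.

\begin{lemma}\label{lemma:conespline}
The operators $\del_i\del_j$ with $i\neq j$ span the homogeneous operators of order $2$ with constant coefficients. Furthermore $T\in\scrS(\RR^n)$.
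\end{lemma}
\begin{proof}
We have $v_{n+1}=\sum_{i\leq n}a_iv_i$, with all $a_i\neq0$. For $i\leq n$, it follows that $\del_i^2$ is a linear combination of $\del_{n+1}\del_i$ and of the $\del_j\del_i$ with $j\leq n$, $j\neq i$. This proves the first claim.

For $i\neq j$, the distribution $\del_i\del_jT$ is the convolution of the $n$ remaining measures $H_{v_l}$. This is a multiple of the indicator function of a simplicial cone. So all the second derivatives of $T$ are bounded, and constant on the chambers of a finite family of hyperplanes. Thus $T$ is $\cC^1$, with a Lipschitz gradient which is affine on each chamber.
\end{proof}

\subsection{Decomposition into cone splines}
\begin{prop}\label{prop:dec}
Every compactly supported $g\in\scrS(\RR^n)$ is a finite linear combination of translates of cone splines.
\end{prop}
\begin{proof}
We triangulate a cube containing $\supp g$, in such a way that $\nabla g$ is affine on every simplex. Let $\xi$ be a linear form which is not constant on any edge. Choose generic vectors $v,v'$ with $\xi(v)>0$ and $\xi(v')>0$. Then, for each vertex of each $n$-simplex, any $n$ vectors among $v$, $v'$ and the $n$ edges at this vertex are linearly independent.

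The function $u=\del_v\del_{v'}g$ is, almost everywhere, a linear combination of indicator functions of $n$-simplices, and
\begin{equation}\label{eq:gu}
g=H_v*H_{v'}*u .
\end{equation}
Let $\sigma$ be one of these simplices. We order its vertices so that $\xi(p_0)<\dots<\xi(p_n)$ and denote the barycentric coordinates by $t_0,\dots,t_n$. For $0\leq j\leq n+1$, let $E_j$ be the set where $t_i<0$ for $i<j$ and $t_i\geq0$ for $i\geq j$. Then $E_0=\sigma$, and $E_{n+1}$ is empty because $\sum t_i=1$. For $j\leq n$, let $C_j$ be the disjoint union of $E_j$ and $E_{j+1}$. A telescoping sum gives the Lawrence--Varchenko identity
$$
\I_\sigma=\sum_{j=0}^n(-1)^j\I_{C_j}.
$$
Up to a null set, $C_j$ is the cone with apex $p_j$ spanned by the vectors $p_j-p_i$ for $i<j$ and $p_i-p_j$ for $i>j$. The form $\xi$ is positive on these $n$ vectors, so they form an admissible family with $v$ and $v'$. Hence $H_v*H_{v'}*\I_{C_j}$ is a multiple of a translate of a cone spline, and we conclude by~\eqref{eq:gu}.
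\end{proof}

\subsection{Product of a cone spline and a smooth function}
Let $T$ be a cone spline and $\phi$ a smooth function on $\RR^n$. Then $\phi T$ is the push-forward of $(\phi\circ V)\I_{\RR_+^{n+2}}$. We replace this density by a step function. For $0<h\leq1$ and $\beta\in\ZZ^{n+2}$, put $c_\beta=\phi(hV\beta)$ if all the entries of $\beta$ are nonnegative, and $c_\beta=0$ otherwise. We define
$$
m_h(y)=c_{\lfloor y/h\rfloor},\qquad T_h=V_*m_h,
$$
where the integer part is taken in each coordinate.

\begin{prop}\label{prop:Th}
The function $T_h$ is a quadratic spline, with the following properties.
\begin{enumerate}
\item For every ball $B$, we have $\|T_h-\phi T\|_{W^{2,\infty}(B)}=\cO(h)$.
\item If $\phi$ is constant on $B(z,\rho)$ and $h\sum|v_i|<\rho$, then $T_h=\phi T$ near $z$.
\end{enumerate}
\end{prop}
\begin{proof}
The indicator function of a cube of the grid is an alternating sum of indicator functions of translated orthants. Since $V$ is proper on the orthant, $T_h$ is a locally finite linear combination of translates of $T$. Thus $T_h\in\scrS(\RR^n)$.

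For every $y$, the point $hV\lfloor y/h\rfloor$ is within distance $h\sum|v_i|$ of $Vy$. This proves (2). It also shows that $T_h-\phi T=\cO(h)$ uniformly on $B$. On a ball, the first derivatives of a function are controlled by the function and its second derivatives. By Lemma~\ref{lemma:conespline}, property (1) will therefore follow from the estimate
\begin{equation}\label{eq:goal}
\del_i\del_jT_h=\del_i\del_j(\phi T)+\cO(h)\quad\text{almost everywhere on } B,
\end{equation}
for $i\neq j$. We may assume that $(i,j)=(1,2)$. All error terms below are uniform for $z\in B$.

Write $y=(s,t,y')$ with $y'\in\RR^n$. Let $V'$ be the invertible matrix with columns $v_3,\dots,v_{n+2}$, and put $\kappa=|\det V'|^{-1}$. The fiber $V^{-1}(z)$ is parametrized by $(s,t)$, with
$$
y'_z(s,t)=V'^{-1}(z-sv_1-tv_2).
$$
Its intersection with the orthant corresponds to the convex polygon
$$
\Pi_z=\{(s,t)\in\RR_+^2\ :\ y'_z(s,t)\in\RR_+^n\}.
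$$
These polygons lie in a fixed bounded set, since $s\xi(v_1)+t\xi(v_2)\leq\xi(z)$ on $\Pi_z$. Let $e_0$ be $1$ if $(0,0)\in\Pi_z$ and $0$ otherwise. Let $e_1$ and $e_2$ be the lengths of $\Pi_z\cap\{t=0\}$ and $\Pi_z\cap\{s=0\}$, and let $e_{12}$ be the area of $\Pi_z$. The derivative $\del_i$ removes the factor $H_{v_i}$ from $T$, so that almost everywhere
\begin{equation}\label{eq:Tder}
T=\kappa e_{12},\qquad \del_2T=\kappa e_1,\qquad \del_1T=\kappa e_2,\qquad \del_1\del_2T=\kappa e_0 .
\end{equation}

Let $\Delta_1,\Delta_2$ be the backward differences in the first two entries of $\beta$. The distribution $\del_s\del_tm_h$ is the sum, over all integers $a,b\geq0$, of the measures carried by $\{s=ha,\ t=hb\}$ with density $(\Delta_1\Delta_2c)_{(a,b,\lfloor y'/h\rfloor)}$. Since $\del_1\del_2V_*=V_*\del_s\del_t$, we obtain for almost every $z$
\begin{equation}\label{eq:sum}
\del_1\del_2T_h(z)=\kappa\sum_{(a,b)\in\ZZ^2,\ (ha,hb)\in\Pi_z}(\Delta_1\Delta_2c)_{\beta(a,b)},
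\end{equation}
where $\beta(a,b)=\big(a,b,\lfloor y'_z(ha,hb)/h\rfloor\big)$. In each term, $hV\beta(a,b)=z+\cO(h)$. The Taylor formula gives the value of the terms, and counting lattice points in a bounded convex set gives their number:
$$
\begin{array}{c|c|c}
\text{indices} & \text{value of each term} & \text{number of terms}\\ \hline
a=b=0 & \phi(z)+\cO(h) & e_0\\
a>0,\ b=0 & h\,\del_1\phi(z)+\cO(h^2) & h^{-1}e_1+\cO(1)\\
a=0,\ b>0 & h\,\del_2\phi(z)+\cO(h^2) & h^{-1}e_2+\cO(1)\\
a>0,\ b>0 & h^2\,\del_1\del_2\phi(z)+\cO(h^3) & h^{-2}e_{12}+\cO(h^{-1})
\end{array}
$$
For the last count, note that the boundary of $\Pi_z$ has uniformly bounded length, so it meets $\cO(h^{-1})$ squares of the grid. By~\eqref{eq:Tder} and~\eqref{eq:sum},
$$
\del_1\del_2T_h=\phi\,\del_1\del_2T+\del_1\phi\,\del_2T+\del_2\phi\,\del_1T+(\del_1\del_2\phi)\,T+\cO(h),
$$
which is~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:cut}}
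By Proposition~\ref{prop:dec}, we can write $g=\sum_l b_lT^l(\cdot-p_l)$, a finite sum where the $T^l$ are cone splines. Let $T^l_h$ be the spline given by Proposition~\ref{prop:Th} for $T^l$ and the function $\phi(p_l+\cdot)$. Then $g'=\sum_l b_lT^l_h(\cdot-p_l)$ has both required properties for $h$ sufficiently small. \qed

\section{Gluing isotropic approximations}\label{sec:glue}
From now on, $L$, $\cT$ and $\ell$ are as in Theorem~\ref{theo:main}. Polyhedra in $L$ and PL maps on $L$ refer to $\cT$. A map is \emph{piecewise smooth} if it is continuous and, locally, smooth on the simplices of a subdivision of $\cT$. Identities between differential forms are understood on each simplex of a suitable subdivision. For a locally Lipschitz map $u$ on an open set $O$, we denote by $\|u\|_{1,O}$ the essential supremum of $|u|+|du|$ on $O$.

We shall use Whitehead's secant approximation theorem, in the following form (\cite{Whd}, see also~\cite[Theorem 9.6]{Mun}). \emph{Let $P$ be a finite simplicial complex, and let $u:P\to\RR^n$ be continuous and smooth on each simplex. For every $\delta>0$, there is a subdivision of $P$ such that the affine interpolation $u'$ of $u$ at its vertices satisfies $|u'-u|+|du'-du|\leq\delta$ on every simplex.} Notice that $u'=u$ on every simplex of $P$ where $u$ is affine.

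\subsection{Exact approximations}
To a piecewise smooth map $w$ from an open subset of $L$ to $\RR^{2n}$, we associate the $1$-form
$$
\alpha_w=\omega\big(w,\ d\ell+\tfrac12dw\big).
$$
A direct computation gives $d\alpha_w=(\ell+w)^*\omega-\ell^*\omega=(\ell+w)^*\omega$.

\begin{dfn}
An exact approximation on an open set $O\subset L$ is a pair of piecewise smooth maps $w:O\to\RR^{2n}$ and $a:O\to\RR$, such that $\ell+w$ is PL and $da=\alpha_w$. Its size is the function $|w|+|dw|+|a|$, defined almost everywhere on $O$.
\end{dfn}

In particular $\ell+w$ is isotropic. The function $a$ will allow us to compare generating functions in different charts.

Let $(q,\eta)\in\RR^n\times\RR^n$ be linear coordinates on $\RR^{2n}$ in which $\omega=\sum dq_j\wedge d\eta_j$. On an open set where $\ell$ lifts to $\RR^{2n}$, we denote the lift by $(q_0,\eta_0)$ and write $(q_0,\eta_0)+w=(q_w,\eta_w)$. Then
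$$
\alpha_w=\tfrac12(q_w-q_0)\cdot(d\eta_0+d\eta_w)-\tfrac12(\eta_w-\eta_0)\cdot(dq_0+dq_w),
$$
and the Leibniz rule gives
\begin{equation}\label{eq:action}
\eta_w\cdot dq_w-\eta_0\cdot dq_0=d\Big(\tfrac12(\eta_0+\eta_w)\cdot(q_w-q_0)\Big)-\alpha_w .
\end{equation}

\subsection{Local generating functions}
\begin{dfn}
A relatively compact open set $U\subset L$ is adapted if there are a lift of $\ell|_U$ and coordinates $(q,\eta)$ as above, together with a smooth function $F_0$ on $\RR^n$, such that $q_0:U\to\RR^n$ is an embedding and $\eta_0=\nabla F_0\circ q_0$.
\end{dfn}

\begin{lemma}\label{lemma:adapted}
Every point of $L$ has an adapted neighborhood.
\end{lemma}
\begin{proof}
The image of $d\ell$ at the given point is contained in a Lagrangian subspace, which we take as $\{\eta=0\}$. Then $q_0$ embeds a small ball around the point onto a submanifold $Y\subset\RR^n$, and we identify this ball with $Y$. The form $\eta_0\cdot dq_0$ is closed because $\ell$ is isotropic. So it equals $dS_0$ for some function $S_0$ on $Y$. Let $\pi$ be the projection of a tubular neighborhood onto $Y$. The gradient of
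$$
z\longmapsto S_0(\pi z)+\eta_0(\pi z)\cdot(z-\pi z)
$$
equals $\eta_0$ along $Y$. We multiply this function by a cut-off function and shrink the ball.
\end{proof}

On an adapted set we have $\eta_0\cdot dq_0=d(F_0\circ q_0)$. Given piecewise smooth maps $w$ and $a$, define $S$ by
\begin{equation}\label{eq:Sa}
S+a=F_0\circ q_0+\tfrac12(\eta_0+\eta_w)\cdot(q_w-q_0).
\end{equation}
By~\eqref{eq:action}, we have the equivalence
\begin{equation}\label{eq:equiv}
da=\alpha_w\quad\Longleftrightarrow\quad dS=\eta_w\cdot dq_w .
\end{equation}

\subsection{Extension across one chart}
The next proposition is the main step of the construction. The constant $C$ does not depend on the given approximation, however many simplices it involves.

\begin{prop}\label{prop:glue}
Let $U$ be an adapted set and $W$ an open set with $\overline W\subset U$. Let $O,O'\subset L$ be open sets with $\overline{O'}\subset O$. There exist constants $C,\delta_0>0$ with the following property.

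If $0<\delta\leq\delta_0$ and $(w,a)$ is an exact approximation on $O$, of size at most $\delta$ on $O\cap U$, then there exists an exact approximation $(w',a')$ on $W$, of size at most $C\delta$, which agrees with $(w,a)$ on $W\cap O'$.
\end{prop}
\begin{proof}
We begin with some choices that do not depend on $(w,a)$ or $\delta$. The set $Z=\overline W\cap\overline{O'}$ is compact and contained in $O\cap U$. We choose
\begin{itemize}
\item a compact polyhedron $N\subset O\cap U$ with $Z\subset\inter N$;
\item a compact polyhedron $P\subset U$ with $\overline W\cup N\subset\inter P$;
\item a smooth function $\theta$ on $L$, with compact support in $O\cap\inter P$, equal to $1$ on $N$.
\end{itemize}
The compact sets $q_0(Z)$ and $q_0(\overline W\setminus\inter N)$ are disjoint, since $q_0$ is injective. Hence we can also choose
\begin{itemize}
\item a number $\rho>0$ and a smooth function $\chi$ on $\RR^n$, equal to $1$ on the $2\rho$-neighborhood of $q_0(Z)$ and to $0$ on the $2\rho$-neighborhood of $q_0(\overline W\setminus\inter N)$;
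\item an open ball $B$ containing the $\rho$-neighborhood of $q_0(P)$.
\end{itemize}
If $Z$ is empty, we take $N=\emptyset$, $\theta=0$ and $\chi=0$. Below, $C$ denotes constants that depend only on these choices and on the data of the proposition.

\smallskip
\emph{Step 1: extension of $q_w$.}
The map $\tilde q=q_0+\theta\,(q_w-q_0)$ is piecewise smooth on $P$. On $N$ it agrees with the PL map $q_w$. We triangulate $P$ so that $\tilde q$ is smooth on each simplex and $N$ is a subcomplex on whose simplices $q_w$ is affine. Secant approximation gives a PL map $q':P\to\RR^n$ with
\begin{equation}\label{eq:qprime}
q'=q_w\ \text{ on } N,\qquad \|q'-q_0\|_{1,\inter P}\leq C\delta .
\end{equation}
We take $\delta_0\leq1$ small enough to ensure that $|q'-q_0|<\rho$ on $P$. In particular $q'(P)\subset B$ and $|dq'|\leq C$. For every fixed smooth map $u$ on $\RR^n$, the chain rule then gives
\begin{equation}\label{eq:comp}
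\|u\circ q'-u\circ q_0\|_{1,\inter P}\leq C_u\,\delta .
\end{equation}

Let $d_1$ be the minimum of $1$ and the Riemannian distance of $L$. Since $q_0$ is an embedding, there is a constant $c>0$ with $|q_0(x)-q_0(y)|\geq c\,d_1(x,y)$ on $N$. The map $\theta\,(q_w-q_0)$, extended by zero to $L$, is $C\delta$-Lipschitz for $d_1$. After decreasing $\delta_0$, it follows that $q_w$ is injective on $N$.

\smallskip
\emph{Step 2: a generating spline for the given approximation.}
Let $S$ be defined by~\eqref{eq:Sa} on $O\cap U$. The set $X=q_w(N)$ is a compact polyhedron. By~\eqref{eq:equiv}, the pair $(S,\eta_w)\circ(q_w|_N)^{-1}$ is a PL jet on $X$. Theorem~\ref{theo:ext} provides a compactly supported $F\in\scrS(\RR^n)$ such that
\begin{equation}\label{eq:F}
F\circ q'=S,\qquad \nabla F\circ q'=\eta_w\qquad\text{on } N .
\end{equation}
Put $R=F-F_0$. On $N$ we have
\begin{align*}
\nabla R\circ q'&=(\eta_w-\eta_0)-(\nabla F_0\circ q'-\nabla F_0\circ q_0),\\
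R\circ q'&=(F_0\circ q_0-F_0\circ q')+\tfrac12(\eta_0+\eta_w)\cdot(q_w-q_0)-a,\\
d(R\circ q')&=(\nabla R\circ q')\cdot dq' .
\end{align*}
By~\eqref{eq:comp} and the bound on the size of $(w,a)$, we deduce that
$$
\|R\circ q'\|_{1,\inter N}+\|\nabla R\circ q'\|_{1,\inter N}\leq C\delta .
$$
Now $\nabla(\chi R)=\chi\nabla R+R\nabla\chi$, and the maps $\chi\circ q'$ and $\nabla\chi\circ q'$ are bounded by $C$ in the norm $\|\cdot\|_{1,\inter N}$. Moreover, if $x\in W\setminus\inter N$, then $\chi$ vanishes near $q'(x)$, so that $(\chi R)\circ q'$ and $\nabla(\chi R)\circ q'$ vanish near $x$. Therefore
\begin{equation}\label{eq:chiR}
\|(\chi R)\circ q'\|_{1,W}+\|\nabla(\chi R)\circ q'\|_{1,W}\leq C\delta .
\end{equation}

\smallskip
\emph{Step 3: interpolation between $F$ and $F_0$.}
By Theorem~\ref{theo:ext}, applied to the jet $(1,0)$ on a large cube, there is a compactly supported spline $g_1$ equal to $1$ on $B$. We apply Theorem~\ref{theo:cut} to the pairs $(g,\phi)=(F,\chi)$ and $(g,\phi)=(g_1,(1-\chi)F_0)$, and add the results. We obtain $G\in\scrS(\RR^n)$ such that
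\begin{equation}\label{eq:G}
G=F_0+\chi R+R',\qquad \|R'\|_{W^{2,\infty}(B)}\leq\delta ,
\end{equation}
and $G=F$ on the open $\rho$-neighborhood of $q_0(Z)$.

\smallskip
\emph{Step 4: the new approximation.}
On $W$, put $\eta'=\nabla G\circ q'$ and $S'=G\circ q'$. The map $(q',\eta')$ is PL and $dS'=\eta'\cdot dq'$. We define
$$
w'=(q'-q_0,\ \eta'-\eta_0),\qquad a'=F_0\circ q_0+\tfrac12(\eta_0+\eta')\cdot(q'-q_0)-S' .
$$
By~\eqref{eq:equiv}, the pair $(w',a')$ is an exact approximation on $W$.

If $x\in W\cap O'$, then $x\in Z\subset N$ and $G=F$ near $q'(x)$. By~\eqref{eq:qprime} and~\eqref{eq:F}, we have $(q',\eta',S')=(q_w,\eta_w,S)$ at $x$. Thus $(w',a')=(w,a)$ on $W\cap O'$.

It remains to estimate the size. By~\eqref{eq:G},
\begin{align*}
\eta'-\eta_0&=(\nabla F_0\circ q'-\nabla F_0\circ q_0)+\nabla(\chi R)\circ q'+\nabla R'\circ q',\\
S'-F_0\circ q_0&=(F_0\circ q'-F_0\circ q_0)+(\chi R)\circ q'+R'\circ q' .
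\end{align*}
In each line, the three terms are bounded by $C\delta$ in the norm $\|\cdot\|_{1,W}$. For the first we use~\eqref{eq:comp}, and for the second~\eqref{eq:chiR}. For the third, $R'$ and $\nabla R'$ are bounded by $C\delta$ and $C\delta$-Lipschitz on the convex set $B$, while $|dq'|\leq C$. Together with~\eqref{eq:qprime}, this gives $|w'|+|dw'|+|a'|\leq C\delta$.
\end{proof}

\begin{rmk}
The proof does not require $q_w(N)$ to have interior points. This is why isotropic immersions of all dimensions are treated at once, with no assumption on their symplectic normal bundle.
\end{rmk}

\section{From local to global approximations}\label{sec:global}

\subsection{Piecewise linear immersions}
The following lemma is standard (compare~\cite{Mun,Rol}). We recall the proof in the form that we need.

\begin{lemma}\label{lemma:stab}
Let $\ell:L\to M$ be a smooth immersion (resp.\ embedding). There is a continuous function $\epsilon_0:L\to(0,+\infty)$ such that $f=\ell+w$ is locally injective (resp.\ a homeomorphism onto its image), for every locally Lipschitz map $w$ with $|w|+|dw|\leq\epsilon_0$ almost everywhere.
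\end{lemma}
\begin{proof}
Choose a locally finite family of relatively compact coordinate balls $B_i$, on which $\dist(\ell(x),\ell(y))\geq c_i|x-y|$ for some $c_i>0$, and compact sets $K_i\subset B_i$ that cover $L$. If $\epsilon_0$ is small enough on $B_i$, then $w$ is $c_i/2$-Lipschitz there, and
$$
\dist(f(x),f(y))\geq \tfrac12c_i|x-y|\quad\text{for } x,y\in B_i.
$$
So $f$ is locally injective.

If $\ell$ is an embedding, the distance $r_i$ from $\ell(K_i)$ to $\ell(L\setminus B_i)$ is positive. We require in addition that $\epsilon_0\leq r_i/3$ on $K_i$. Let $x\in K_i$ and $y\in K_j$. Either both points lie in one of the balls, or $\dist(\ell(x),\ell(y))\geq\max(r_i,r_j)$ and hence $\dist(f(x),f(y))\geq r_i/3$. Since $x$ lies in finitely many balls, $f$ is injective with a continuous inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Put $k=\dim L$. By Lemma~\ref{lemma:adapted}, there is a locally finite cover $(U_i)_{i\in I}$ of $L$ by adapted sets, with a coloring $\gamma:I\to\{1,\dots,k+1\}$ such that distinct sets of the same color are disjoint. Indeed, we may take a sufficiently fine triangulation and use the open stars of the vertices of its barycentric subdivision. The color of the barycenter of a $j$-simplex is $j+1$.

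We shrink this cover repeatedly, and obtain open covers $(W_i^j)_{i\in I}$, for $0\leq j\leq k+1$, with
$$
\overline{W_i^0}\subset U_i,\qquad \overline{W_i^{j}}\subset W_i^{j-1}.
$$
Similarly, we choose open neighborhoods $A^j$ of the closed set $A$ (which may be empty), such that $\ell$ is PL on $A^0$ and $\overline{A^{j}}\subset A^{j-1}$. Put
$$
O_j=A^j\cup\bigcup_{\gamma(i)\leq j}W_i^j,\qquad O'_j=A^j\cup\bigcup_{\gamma(i)<j}W_i^j .
$$
Then $O_0=A^0$ and $O_{k+1}=L$. By local finiteness, $\overline{O'_j}\subset O_{j-1}$ for $j\geq1$. We prove the following statement by induction on $j$.

\smallskip
\noindent$(*_j)$ \emph{For every continuous function $\epsilon:L\to(0,+\infty)$, there is an exact approximation on $O_j$, of size at most $\epsilon$, which vanishes on $A^j$.}
\smallskip

The pair $(0,0)$ proves $(*_0)$. Assume $(*_{j-1})$, and let $\epsilon$ be given. For each index $i$ of color $j$, let $C_i$ and $\delta_{0,i}$ be the constants of Proposition~\ref{prop:glue} for
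$$
(U,W,O,O')=(U_i,W_i^j,O_{j-1},O'_j).
$$
Choose $0<\delta_i\leq\delta_{0,i}$ with $C_i\delta_i\leq\epsilon$ on $U_i$. By local finiteness, there is a positive continuous function $\epsilon'\leq\epsilon$ with $\epsilon'\leq\delta_i$ on each of these sets $U_i$.

By $(*_{j-1})$, there is an exact approximation $(w,a)$ on $O_{j-1}$, of size at most $\epsilon'$, which vanishes on $A^{j-1}$. Proposition~\ref{prop:glue} gives an exact approximation on each set $W_i^j$ of color $j$, of size at most $\epsilon$, which agrees with $(w,a)$ on $W_i^j\cap O'_j$. These sets are pairwise disjoint, and they form an open cover of $O_j$ together with $O'_j$. So the new approximations and the restriction of $(w,a)$ to $O'_j$ define an exact approximation on $O_j$. This proves $(*_j)$.

We now apply $(*_{k+1})$, after replacing $\epsilon$ by its minimum with the function $\epsilon_0$ of Lemma~\ref{lemma:stab}. We obtain an exact approximation $(w,a)$ on $L$. The map $f=\ell+w$ is PL, hence affine on the simplices of a subdivision $\cT'$ of $\cT$. The relations $f^*\omega=d\alpha_w=0$ and $|w|+|dw|\leq\epsilon$ hold almost everywhere, so they hold on every closed simplex of $\cT'$ by continuity.

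Property (1) follows from Lemma~\ref{lemma:stab}, and property (3) holds because $w=0$ on $A^{k+1}$. If $\Gamma=0$, Formula~\eqref{eq:action} holds on all of $L$. Since $\alpha_w=da$, and since $\lambda$ and $-\eta\cdot dq$ differ by an exact form on $\RR^{2n}$, property (2) follows. \qed

\subsection{Proof of Corollary~\ref{cor:hprin}}
We use the $\cC^0$-dense form of the Gromov--Lees theorem~\cite{Gro,Lee,EM}: if $L$ is closed and there is an injective complex bundle map $TL\otimes\CC\to L\times\CC^n$, then every continuous map $L\to\RR^{2n}$ is a uniform limit of smooth isotropic immersions. We apply Theorem~\ref{theo:main} to these immersions. \qed

\subsection{Proof of Corollary~\ref{cor:symp}}
We start with an observation. Let $U$ be an open subset of a flat quotient $M$, and let $u(x)=x+v(x)$ be a locally Lipschitz map on $U$. If $|v|+|dv|$ is bounded by a sufficiently small positive continuous function, then $u$ is a homeomorphism of $U$ onto itself. Indeed, $u$ is an embedding by Lemma~\ref{lemma:stab}, hence an open map by invariance of domain. If moreover $|v(x)|\leq\min\big(1,\frac12\dist(x,M\setminus U)\big)$, then $u$ is a proper map from $U$ to $U$ which preserves each component. So it is onto.

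The product $M\times M'$, with the form $(-\omega)\oplus\omega'$, is a flat quotient after a linear change of coordinates. The graph $\ell(x)=(x,\varphi(x))$ is a smooth isotropic embedding of $U$ into $M\times M'$. We endow $U$ with a triangulation by affine simplices and apply Theorem~\ref{theo:main}, with a positive continuous function $\epsilon_1$ to be chosen. We obtain a PL isotropic map
$$
(f_1,f_2)=(\mathrm{id}+w_1,\ \varphi+w_2).
$$
By the observation, $f_1$ is a PL homeomorphism of $U$ if $\epsilon_1$ is small enough. Then $\psi=f_2\circ f_1^{-1}$ is PL. It is symplectic because $f_1^*\omega=f_2^*\omega'$ on every simplex. At the point $y=f_1(x)$ we have
\begin{align*}
\psi(y)-\varphi(y)&=w_2(x)+\varphi(x)-\varphi(y),\\
d\psi_y-d\varphi_y&=(d\varphi_x+dw_{2,x})(\mathrm{id}+dw_{1,x})^{-1}-d\varphi_y .
\end{align*}
The maps $\varphi$, $d\varphi$ and $\epsilon$ are uniformly continuous on compact sets. Using a locally finite cover of $U$ by compact sets, we can therefore choose $\epsilon_1$ so small that the norms of these two expressions add up to at most $\epsilon(y)$.

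If $\varphi$ is locally affine near a closed set, then $\ell$ is PL near this set, and property (3) of Theorem~\ref{theo:main} gives $\psi=\varphi$ near it. Finally, assume that $\varphi$ is a diffeomorphism onto $U'$. After decreasing $\epsilon$, the observation applies to $\psi\circ\varphi^{-1}$ on $U'$. Hence $\psi$ is a homeomorphism of $U$ onto $U'$. \qed

\end{document}
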